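\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Exel's crossed product: a short proof]{A short proof that Exel's crossed
product is a crossed product by the transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transfer operator, Exel's crossed product, completely positive map,
Stinespring dilation, Cuntz-Pimsner algebra, graph $C^*$-algebra}
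\subjclass[2020]{46L05, 46L55}

\begin{document}

\begin{abstract}
Kwa\'sniewski proved that, for an arbitrary Exel system $(A,\alpha,\LL)$, the
algebras of Exel and of Exel and Royer are crossed products by the completely
positive map $\LL$. He also identified them with relative Cuntz-Pimsner algebras
and determined when $A$ embeds into them. We give a short, self-contained proof of
this theorem. It needs neither an extension of $\LL$ to multipliers nor the
embedding theorem for relative Cuntz-Pimsner algebras.

As a by-product, Exel's crossed product equals the unrelative crossed product by
$\LL$ whenever $A$ embeds into it. This answers a question of Kakariadis and Peters
in the form given to it by Kwa\'sniewski. We also recover the crossed product
description of graph $C^*$-algebras without a uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products by an endomorphism $\alpha$ of a $C^*$-algebra $A$ come in two
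kinds. In the older one \cite{cuntz}, \cite{stacey}, $\alpha$ is implemented by
conjugation. In the one due to Exel \cite{exel}, $\alpha$ is accompanied by a
transfer operator $\LL$, and the implementing operator satisfies $Sa=\alpha(a)S$ and
$S^*aS=\LL(a)$. For unital $A$, Brownlowe and Raeburn \cite{br} identified Exel's
algebra $A\rtimes_{\alpha,\LL}\N$ with a relative Cuntz-Pimsner algebra of a
$C^*$-correspondence $M_\LL$. Non-unital systems that extend to the multiplier
algebra were treated in \cite{brv}, \cite{larsen}. A variant $\OO(A,\alpha,\LL)$ of
the construction was proposed by Exel and Royer \cite{er}.

Kwa\'sniewski \cite{kwa} brought the two kinds together. He attached an algebra
$C^*(A,\varrho;J)$ to every completely positive map $\varrho:A\to A$ and every ideal
$J$, and singled out an unrelative version $C^*(A,\varrho)$. His main theorem
\cite[Theorem 4.7]{kwa} states that for every Exel system
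$$
\OO(A,\alpha,\LL)=C^*(A,\LL),\qquad
A\rtimes_{\alpha,\LL}\N=C^*\big(A,\LL;\overline{A\alpha(A)A}\big).
$$
It also describes these algebras as relative Cuntz-Pimsner algebras and says exactly
when $A$ embeds into $A\rtimes_{\alpha,\LL}\N$. Our aim is a short proof of the whole
theorem (Theorem \ref{main}), and of the result on general completely positive maps
\cite[Theorem 3.13]{kwa} that underlies it (Theorem \ref{cp}).

The proof in \cite{kwa} has three technical ingredients. We replace each of them.
\begin{itemize}
\item[(1)] The embedding criterion is quoted there from \cite[Proposition 2.21]{ms}
and \cite{katsura}. The proof in \cite{katsura}, also in the concise form given in
\cite{kak}, works with the Fock module and the algebras $\K(X^{\otimes n}J)$. We
prove the criterion without Hilbert modules. The kernel of the map from $A$ to the
crossed product is stable under $\varrho$, and an induction along iterated
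Stinespring dilations shows that it is zero (Proposition \ref{embedding}).
\item[(2)] To recover $S$ from a representation of the correspondence, \cite{kwa}
constructs vectors $a\otimes1$, proves that a net of operators is strongly Cauchy,
and computes the adjoint of the limit. A strong limit is also used in the later work
\cite[Lemma 3.7]{bkl}. We take any weak cluster point of a bounded net, and no
estimate is needed.
\item[(3)] The relation $Sa=\alpha(a)S$ is shown in \cite{kwa} to be automatic by
extending $\LL$ to $M(A)$ and expanding a norm; see \cite[Lemma 2.4]{bkl} for a
commutative version. We observe that the range of $Sa-\alpha(a)S$ lies in a subspace
to which it is also orthogonal (Lemma \ref{commutation}).
\end{itemize}
Beyond the definitions and basic operator algebra, the only theorem used is
Stinespring's.

Several ideas below are borrowed. The crossed products $C^*(A,\varrho;J)$, and the
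discovery that the relation in (3) is automatic, belong to \cite{kwa}. Placing the
correspondence inside the Toeplitz algebra and reading off the redundancies there
follows \cite{exel} and \cite[Lemma 3.5]{br}. Our tower of dilations is a Hilbert
space form of Pimsner's Fock representation \cite{pimsner}, \cite{ms}, and such
towers are familiar in dilation theory, see for instance \cite{pandiscia}. The last
step of Proposition \ref{embedding}, where a norm is both constant along the levels
and tends to zero, is taken from \cite[Section 4]{katsura}.

The concrete picture of $M_\LL$ also settles the question posed in
\cite[Remark 4.10]{kwa} as a modification of \cite[Remark 3.19]{kp}:
\begin{center}
If $A$ embeds into $A\rtimes_{\alpha,\LL}\N$, is this algebra equal to $C^*(A,\LL)$?
\end{center}
The answer is yes (Corollary \ref{answer}). We have not found this in the literature.

Section \ref{prelim} recalls the definitions. The proof of the main theorem consists
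of Section \ref{cpsection} and Subsection \ref{mainsection}. Section \ref{graphs},
which that proof does not use, treats graph algebras.

\subsection{Conventions and notation}
Ideals are closed and two-sided, and $I^\bot$ is the annihilator of an ideal $I$. A
bar over a product of sets, as in $\overline{AtA}$, means the closed linear span. We
fix a $C^*$-algebra $A$, not necessarily unital, with an approximate unit $\{h_i\}$
of positive contractions. An equality between crossed products means that they are
quotients of the same Toeplitz algebra by the same ideal.

\section{Preliminaries}\label{prelim}

\subsection{Completely positive maps}
A linear map $\varrho:A\to A$ is completely positive if and only if
$\sum_{k,l}b_k^*\varrho(a_k^*a_l)b_l\ge0$ for all finite families $a_k,b_k\in A$
\cite[IV, Corollary 3.4]{tak}. For such a map put
$$
N_\varrho:=\{a\in A:\varrho((ab)^*ab)=0\text{ for all }b\in A\}.
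$$
One calls $\varrho$ \emph{almost faithful} on an ideal $J$ if $J\cap N_\varrho=\{0\}$.

We use Stinespring's theorem in the following form \cite[IV, Theorem 3.6]{tak}. For a
completely positive $\theta:A\to B(H)$ there are a representation $\sigma:A\to B(K)$
and a bounded operator $W:H\to K$ such that
$$
\theta(a)=W^*\sigma(a)W\quad(a\in A),\qquad K=\overline{\sigma(A)WH}.
$$
Then $\sigma$ is non-degenerate. Hence $\theta(h_i)\to W^*W$ strongly, and
$\|W\|^2\le\|\theta\|$.

\subsection{Relative Cuntz-Pimsner algebras}
Let $X$ be a $C^*$-correspondence over $A$ with left action $\phi$. A
\emph{representation} of $X$ in a $C^*$-algebra $B$ consists of a homomorphism
$\pi:A\to B$ and a linear map $\psi:X\to B$ with $\psi(axb)=\pi(a)\psi(x)\pi(b)$ and
$\psi(x)^*\psi(y)=\pi(\langle x,y\rangle)$. It induces a homomorphism
$\psi^{(1)}:\K(X)\to B$ with $\psi^{(1)}(\Theta_{x,y})=\psi(x)\psi(y)^*$
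\cite{pimsner}. The \emph{Toeplitz algebra} $\TT(X)$ is generated by a universal
representation $(\pi,\psi)$.

Put $J(X):=\phi^{-1}(\K(X))$. For an ideal $J\subseteq J(X)$, the algebra $\OO(J,X)$
is the quotient of $\TT(X)$ by the ideal generated by the elements
$\pi(a)-\psi^{(1)}(\phi(a))$, $a\in J$ \cite{ms}. Following \cite{katsura}, we write
$J_X:=(\ker\phi)^\bot\cap J(X)$ and $\OO_X:=\OO(J_X,X)$.

The \emph{GNS correspondence} $X_\varrho$ \cite{paschke} is the Hausdorff completion
of $A\odot A$, with the obvious actions and
$\langle a\otimes b,c\otimes d\rangle=b^*\varrho(a^*c)d$.

\subsection{The crossed products}
A \emph{representation of} $(A,\varrho)$ is a pair $(\pi,S)$, where $\pi:A\to B(H)$
is a non-degenerate representation, $S\in B(H)$, and
$$
S^*\pi(a)S=\pi(\varrho(a)),\qquad a\in A.
$$
As above, $\|S\|^2\le\|\varrho\|$, so a sufficiently large direct sum $(i_A,t)$ of
such pairs is universal. Let $\TT(A,\varrho)$ be the $C^*$-algebra generated by
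$i_A(A)\cup i_A(A)t$. Every $(\pi,S)$ gives a representation $\pi\times S$ of
$\TT(A,\varrho)$ with $i_A(a)\mapsto\pi(a)$ and $i_A(a)t\mapsto\pi(a)S$.

\begin{dfn}[\cite{kwa}]
A \emph{redundancy} is a pair $(a,k)$ with $a\in A$,
$$
k\in\overline{i_A(A)\,t\,i_A(A)\,t^*\,i_A(A)}\qquad\text{and}\qquad
(i_A(a)-k)\,i_A(A)t=0 .
$$
For an ideal $J$ of $A$, let $\RR_J$ be the ideal of $\TT(A,\varrho)$ generated by
the elements $i_A(a)-k$, where $(a,k)$ is a redundancy and $a\in J$. Put
$$
C^*(A,\varrho;J):=\TT(A,\varrho)/\RR_J,\qquad
C^*(A,\varrho):=C^*(A,\varrho;N_\varrho^\bot),
$$
and let $j_A:A\to C^*(A,\varrho;J)$ be the canonical homomorphism.
\end{dfn}

An \emph{Exel system} $(A,\alpha,\LL)$ consists of an endomorphism $\alpha$ of $A$
and a positive linear map $\LL:A\to A$ with $\LL(a\alpha(b))=\LL(a)b$ for all
$a,b\in A$. The correspondence $M_\LL$ is the Hausdorff completion of $A$ with
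$\langle m,n\rangle=\LL(m^*n)$ and $a\cdot m\cdot b=am\alpha(b)$.

\begin{dfn}[\cite{exel}, \cite{er}, \cite{kwa}]
The algebra $\TT(A,\alpha,\LL)$ and its redundancies are defined as above, with
$\varrho=\LL$ and with two changes. Representations must also satisfy
$S\pi(a)=\pi(\alpha(a))S$, and $k$ is taken from $\overline{i_A(A)tt^*i_A(A)}$.
Dividing by the redundancies with $a\in\overline{A\alpha(A)A}$ gives
$A\rtimes_{\alpha,\LL}\N$. Dividing by those with $a\in J_{M_\LL}$ gives
$\OO(A,\alpha,\LL)$.
\end{dfn}

\section{Crossed products by completely positive maps}\label{cpsection}

In this section $\varrho:A\to A$ is completely positive, $\TT:=\TT(A,\varrho)$, and
$J$ is any ideal of $A$.

\subsection{The Stinespring tower and the embedding of $A$}
Start with a non-degenerate representation $\pi_0:A\to B(H_0)$. Applying Stinespring's
theorem to $\pi_n\circ\varrho$, for $n=0,1,\dots$, we get representations
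$\pi_{n+1}:A\to B(H_{n+1})$ and operators $S_n:H_n\to H_{n+1}$ with
$$
S_n^*\pi_{n+1}(a)S_n=\pi_n(\varrho(a)),\qquad
H_{n+1}=\overline{\pi_{n+1}(A)S_nH_n},\qquad \|S_n\|^2\le\|\varrho\|.
$$
On $H:=\bigoplus_nH_n$ put $\pi:=\bigoplus_n\pi_n$ and $S|_{H_n}:=S_n$. Then
$(\pi,S)$ is a representation of $(A,\varrho)$, which we call the \emph{tower over}
$\pi_0$.

\begin{lem}\label{tower}
In the tower over $\pi_0$, every redundancy $(a,k)$ satisfies
$$
(\pi\times S)(i_A(a)-k)=\pi_0(a)\oplus0\oplus0\oplus\cdots.
$$
\end{lem}
\begin{proof}
By the definition of a redundancy, this operator vanishes on
$\overline{\pi(A)SH}=H_0^\bot$. The image of $k$ vanishes on $H_0$, because
$S^*\pi(A)H_0=0$.
\end{proof}

The tower over a faithful $\pi_0$ shows that $i_A$ is injective, so from now on we
regard $A$ as a subalgebra of $\TT$. Since $(abt)^*(abt)=\varrho((ab)^*ab)$, we have
$N_\varrho=\{a\in A:aAt=0\}$. In particular, $N_\varrho$ is an ideal.

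\begin{prop}\label{embedding}
The map $j_A:A\to C^*(A,\varrho;J)$ is injective if and only if $\varrho$ is almost
faithful on $J$.
\end{prop}
\begin{proof}
Put $I:=\ker j_A=A\cap\RR_J$. If $a\in J\cap N_\varrho$, then $(a,0)$ is a
redundancy, so $a\in I$. This proves necessity.

Assume that $J\cap N_\varrho=\{0\}$. By Lemma \ref{tower}, the tower over a
representation with kernel $J$ annihilates $\RR_J$. Hence $I\subseteq J$, and so
$I\cap N_\varrho=\{0\}$.

Now take the tower over a faithful $\pi_0$. We claim that every $\pi_n$ is faithful
on $I$. Suppose that $\pi_n$ is, and let $a\in I$ satisfy $\pi_{n+1}(a)=0$. For
$b\in A$ the element $c:=\varrho((ab)^*ab)=(abt)^*(abt)$ lies in $A\cap\RR_J=I$, and
$$
\pi_n(c)=S_n^*\pi_{n+1}((ab)^*ab)S_n=0 .
$$
Thus $c=0$ for every $b$, that is, $a\in I\cap N_\varrho=\{0\}$. This proves the
claim.

The ideal $\RR_J$ is the closed span of the elements $x(a-k)y$, where $(a,k)$ is a
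redundancy with $a\in J$, and $x,y$ are words, possibly empty, in $A\cup At\cup t^*A$.
Each letter changes the level $n$ by at most one. So by Lemma \ref{tower} the image of
such an element vanishes on $H_n$ for all large $n$. It follows that
$\|(\pi\times S)(z)|_{H_n}\|\to0$ for every $z\in\RR_J$. For $z\in I$ this norm is
$\|\pi_n(z)\|=\|z\|$, by the claim. Hence $I=\{0\}$.
\end{proof}

\subsection{The Cuntz-Pimsner picture}
Put $X:=\overline{AtA}\subseteq\TT$. Since
$$
(atb)^*(ctd)=b^*\varrho(a^*c)d,
$$
$X$ is a $C^*$-correspondence over $A$ under multiplication, with
$\langle x,y\rangle=x^*y$, and $a\otimes b\mapsto atb$ is an isomorphism
$X_\varrho\cong X$. Moreover $At\subseteq X$, because
$\|at-ath_i\|^2=\|(1-h_i)\varrho(a^*a)(1-h_i)\|\to0$. Therefore $A\cup X$ generates
$\TT$ and $\ker\phi=N_\varrho$. Also, $(a,k)$ is a redundancy exactly when
\begin{equation}\label{red}
k\in\overline{XX^*}\qquad\text{and}\qquad ax=kx\quad\text{for all }x\in X.
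\end{equation}

\begin{thm}[{\cite[Theorem 3.13]{kwa}}]\label{cp}
We have
$$
C^*(A,\varrho;J)=C^*(A,\varrho;J\cap J(X_\varrho))\cong
\OO(J\cap J(X_\varrho),X_\varrho).
$$
The map $j_A$ is injective if and only if $\varrho$ is almost faithful on
$J\cap J(X_\varrho)$, or equivalently on $J$. In particular,
$C^*(A,\varrho)\cong\OO_{X_\varrho}$ and $A$ embeds into this algebra.
\end{thm}
\begin{proof}
The inclusions of $A$ and $X$ into $\TT$ form a representation of $X$, so they give a
surjection $\Phi:\TT(X)\to\TT$. We construct a left inverse.

Realize $\TT(X)$ as a non-degenerate subalgebra of some $B(H)$, and let $(\pi,\psi)$
be its universal representation. As $X=\overline{AXA}$, the net $\{\pi(h_i)\}$ is an
approximate unit for $\TT(X)$, so $\pi$ is non-degenerate. Let $S$ be a cluster point
of the bounded net $\{\psi(h_ith_i)\}$ in the weak operator topology. Since
$ah_ith_ib\to atb$ in norm, we get
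$$
\pi(a)S\pi(b)=\psi(atb),\qquad a,b\in A.
$$
Hence $\pi(b)^*S^*\pi(a^*c)S\pi(d)=\pi(b)^*\pi(\varrho(a^*c))\pi(d)$ for all
$a,b,c,d\in A$. By non-degeneracy, $(\pi,S)$ is a representation of $(A,\varrho)$. The
map $(\pi\times S)\circ\Phi$ fixes $\pi(A)$ and $\psi(X)$, so $\Phi$ is an
isomorphism.

The homomorphism $\kappa:=\Phi\circ\psi^{(1)}$ sends $\Theta_{x,y}$ to $xy^*$. Thus it
maps $\K(X)$ onto $\overline{XX^*}$, and $\kappa(T)x=Tx$ for $T\in\K(X)$ and $x\in X$.
By \eqref{red}, the redundancies are therefore the pairs $(a,\kappa(\phi(a)))$ with
$a\in J(X)$. So $\RR_J=\RR_{J\cap J(X)}$, and this is the image under $\Phi$ of the
ideal that defines $\OO(J\cap J(X),X)$. The remaining assertions follow from
Proposition \ref{embedding}, since $N_\varrho=\ker\phi\subseteq J(X)$.
\end{proof}

\section{Exel systems and their crossed products}

In this section $(A,\alpha,\LL)$ is an arbitrary Exel system and
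$J:=\overline{A\alpha(A)A}$.

\subsection{Exel's algebras are crossed products by $\LL$}\label{mainsection}

\begin{lem}\label{commutation}
The map $\LL$ is completely positive, and every representation $(\pi,S)$ of $(A,\LL)$
satisfies $S\pi(a)=\pi(\alpha(a))S$ for all $a\in A$.
\end{lem}
\begin{proof}
We have $\sum_{k,l}b_k^*\LL(a_k^*a_l)b_l=\LL(m^*m)\ge0$, where
$m=\sum_la_l\alpha(b_l)$. Next, put $T:=S\pi(a)-\pi(\alpha(a))S$. For every $b\in A$,
$$
S^*\pi(b)T=\pi\big(\LL(b)a-\LL(b\alpha(a))\big)=0.
$$
So the range of $T$ is orthogonal to $\overline{\pi(A)SH}$. It is also contained in
this subspace, because $\pi$ is non-degenerate. Hence $T=0$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.7]{kwa}}]\label{main}
We have $\OO(A,\alpha,\LL)=C^*(A,\LL)\cong\OO_{M_\LL}$ and
$$
A\rtimes_{\alpha,\LL}\N=C^*(A,\LL;J)\cong\OO(J\cap J(X_\LL),X_\LL)
\cong\OO(J\cap J(M_\LL),M_\LL).
$$
The map $j_A:A\to A\rtimes_{\alpha,\LL}\N$ is injective if and only if $\LL$ is almost
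faithful on $J\cap J(M_\LL)$, or equivalently on $J$.
\end{thm}
\begin{proof}
By Lemma \ref{commutation}, $\TT(A,\alpha,\LL)=\TT(A,\LL)$ and $tb=\alpha(b)t$ for
$b\in A$. Together with $At\subseteq X$ this gives $X=\overline{At}$. Hence
$\overline{XX^*}=\overline{Att^*A}$, and the two notions of redundancy agree. Since
$(mt)^*(nt)=\LL(m^*n)$ and $a(mt)b=am\alpha(b)t$, the map $m\mapsto mt$ induces an
isomorphism $M_\LL\cong X$. By the definitions, then,
$$
A\rtimes_{\alpha,\LL}\N=C^*(A,\LL;J),\qquad
\OO(A,\alpha,\LL)=C^*(A,\LL;N_\LL^\bot\cap J(X)).
$$
All the assertions now follow from Theorem \ref{cp}.
\end{proof}

\subsection{Independence of the endomorphism}

\begin{cor}\label{answer}
We always have $N_\LL^\bot\cap J(M_\LL)\subseteq\overline{A\alpha(A)A}$. Consequently
$A\rtimes_{\alpha,\LL}\N$ is a quotient of $C^*(A,\LL)$, and the two algebras are
equal if and only if $j_A:A\to A\rtimes_{\alpha,\LL}\N$ is injective.
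\end{cor}
\begin{proof}
Let $\{g_i\}$ be an approximate unit of $J$. Since $X=\overline{A\alpha(A)t}$ and
$A\alpha(A)\subseteq J$, we have $g_ix\to x$ for all $x\in X$. Hence
$\phi(g_i)T\to T$ for all $T\in\K(X)$. Let $a\in N_\LL^\bot\cap J(X)$. As $\phi$ is
isometric on the ideal $N_\LL^\bot=(\ker\phi)^\bot$,
$$
\|a-g_ia\|=\|\phi(a)-\phi(g_i)\phi(a)\|\to0,
$$
so $a\in J$. Therefore $\RR_{N_\LL^\bot}\subseteq\RR_J$. If $j_A$ is injective, then
$J\subseteq N_\LL^\bot$ by Proposition \ref{embedding}, which gives the opposite
inclusion. The converse holds because $A$ embeds into $C^*(A,\LL)$.
\end{proof}

\begin{rem}
The equality $A\rtimes_{\alpha,\LL}\N=C^*(A,\LL)$ is obtained in
\cite[Proposition 4.9, Theorem 4.22]{kwa} for almost faithful $\LL$ with
non-degenerate $\alpha$, for faithful $\LL$ with extendible $\alpha$, and for corner
systems. Corollary \ref{answer} covers all of these cases.
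\end{rem}

\section{Graph $C^*$-algebras}\label{graphs}

We finish with a direct proof of \cite[Theorem 5.6]{kwa}, which extends results of
\cite{exel}, \cite{brv} and \cite{brownlowe}. The proof in \cite{kwa} uses the
gauge-invariant uniqueness theorem. Here we write down the inverse map instead.

\subsection{The weighted transfer operator}
Let $E=(E^0,E^1,r,s)$ be a countable directed graph. We use the conventions of
\cite{raeburn}. Thus $C^*(E)$ is universal for orthogonal projections $p_v$ and
partial isometries $s_e$ with orthogonal ranges, subject to $s_e^*s_e=p_{s(e)}$,
$s_es_e^*\le p_{r(e)}$, and $p_v=\sum_{r(e)=v}s_es_e^*$ when $0<|r^{-1}(v)|<\infty$.
The $p_v$ are non-zero, and their finite sums form an approximate unit.

For a finite path $\mu$ put $q_\mu:=s_\mu s_\mu^*$. These commuting projections span a
dense subspace of the diagonal algebra $\D$. Let $\D_1:=\clsp\{q_\mu:|\mu|\ge1\}$ be
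the ideal of $\D$ generated by the $q_e$. The maps $\alpha_e(a):=s_eas_e^*$ and
$\LL_e(a):=s_e^*as_e$ send $\D$ into $\D$ and satisfy
\begin{equation}\label{edge}
\LL_e(b\alpha_e(a))=\LL_e(b)a,\qquad \alpha_e(a\LL_e(b))=\alpha_e(a)b.
\end{equation}

Fix numbers $\lambda_e>0$, $e\in E^1$, satisfying the two conditions of \cite{kwa}:
\begin{itemize}
\item[(a)] the sums $c_w:=\sum_{s(e)=w}\lambda_e$, $w\in E^0$, are uniformly bounded;
\item[(b)] for each $v\in E^0$, the function
$w\mapsto\sum_{r(e)=v,\,s(e)=w}\lambda_e$ is in $c_0(E^0)$.
\end{itemize}
For finite $F\subseteq E^1$, the element $u_F:=\sum_{e\in F}\sqrt{\lambda_e}\,s_e$ has
$\|u_F\|^2=\max_w\sum_{e\in F,\,s(e)=w}\lambda_e$. By (a) and (b), the net $\{u_F\}$
is bounded, and $u_Fp_v=u_{F\cap s^{-1}(v)}$ and $p_vu_F=u_{F\cap r^{-1}(v)}$ converge
in norm. So $u_F$ converges strictly to some $u\in M(C^*(E))$. As $s_e^*\D s_f=0$ for
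$e\ne f$, the formula
$$
\LL(a):=u^*au=\sum_{e\in E^1}\lambda_e\LL_e(a),\qquad a\in\D,
$$
defines a completely positive map on $\D$, and the series converges in norm. We have
$\LL(a^*a)=0$ exactly when $aq_e=0$ for all $e$. Hence $N_\LL=\D_1^\bot$, and $\LL$ is
faithful on $\D_1$.

\subsection{The isomorphism}
In $X\subseteq\TT(\D,\LL)$ put $t_e:=\lambda_e^{-1/2}q_et$. Then
$t_e^*t_e=p_{s(e)}$ and $t^*bt_e=t_e^*bt=\lambda_e^{1/2}\LL_e(b)$ for $b\in\D$.

\begin{lem}\label{graphideal}
The ideal $\RR_{N_\LL^\bot}$ is generated by the elements $\alpha_e(a)-t_eat_e^*$,
where $e\in E^1$ and $a\in\D$.
\end{lem}
\begin{proof}
By \eqref{edge}, $t^*b\,(t_ea-\alpha_e(a)t_e)=0$ for all $b\in\D$. So the element
$t_ea-\alpha_e(a)t_e$ of $X$ is orthogonal to $X$, and hence it is zero. Therefore
$$
t_eat_e^*\,bt=\lambda_e^{1/2}t_e\,a\LL_e(b)
=\lambda_e^{1/2}\alpha_e(a\LL_e(b))t_e=\alpha_e(a)\,bt,
$$
that is, $(\alpha_e(a),t_eat_e^*)$ is a redundancy. The elements $\alpha_e(a)$ span a
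dense subspace of $\D_1$, so $\D_1\subseteq N_\LL^\bot\cap J(X)=J_X$. Since
$a\mapsto a-\kappa(\phi(a))$ is linear and continuous on $J(X)$, it remains to show
that $J_X\subseteq\D_1$.

Every $a\in\D$ equals $\sum_vap_v$, and $ap_v\in\C p_v+\D_1$. So it is enough to show
that $p_v\in J_X$ implies $p_v\in\D_1$. If $r^{-1}(v)$ is empty, then $p_v\in N_\LL$,
so $p_v\notin J_X$. If $r^{-1}(v)$ is finite and non-empty, then $p_v\in\D_1$. If
$r^{-1}(v)$ is infinite, then $\lambda_e\to0$ along it, because $p_vu_F$ converges.
Hence $t^*bt_e\to0$ for $b\in\D$, and so $kt_e\to0$ for every $k\in\overline{XX^*}$.
But $p_vt_e=t_e$ has norm one, so $p_v\notin J(X)$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.6]{kwa}}]\label{graphthm}
There is an isomorphism $C^*(\D,\LL)\cong C^*(E)$ that sends the classes of $a$ and
$at$ to $a$ and $au$, for $a\in\D$. Moreover:
\begin{itemize}
\item[i)] If $E$ has no infinite emitters, then $\alpha(a):=\sum_e\alpha_e(a)$
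converges in norm, $(\D,\alpha,\LL)$ is an Exel system, and
$\D\rtimes_{\alpha,\LL}\N=C^*(\D,\LL)$. The map $\alpha\circ\LL$ is a conditional
expectation onto $\alpha(\D)$ if and only if $c_w=1$ for all $w\in s(E^1)$.
\item[ii)] If $E$ has no infinite receivers, then $\LL$ is a transfer operator for
some endomorphism $\beta$ if and only if $E$ is locally finite. In that case $\alpha$
is the only such $\beta$ for which $\LL$ is faithful on $\overline{\beta(\D)\D}$.
\item[iii)] If $E$ is locally finite and has no sources, then $\LL$ is faithful and
$\alpha$ is the only endomorphism with transfer operator $\LL$.
\end{itemize}
\end{thm}
\begin{proof}
Represent $C^*(E)$ faithfully and non-degenerately. Then $(\mathrm{id},u)$ is a
representation of $(\D,\LL)$, and $\mathrm{id}\times u$ sends $t_e$ to $s_e$. By Lemma
\ref{graphideal} it descends to a homomorphism $\Phi:C^*(\D,\LL)\to C^*(E)$.

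In $C^*(\D,\LL)$ we have $t_e^*t_e=p_{s(e)}$ and $t_eat_e^*=\alpha_e(a)$, and in
particular $t_et_e^*=q_e$. So there is a homomorphism $\Psi:C^*(E)\to C^*(\D,\LL)$
with $p_v\mapsto p_v$ and $s_e\mapsto t_e$. Clearly $\Phi\circ\Psi=\mathrm{id}$. By
induction on $|\mu|$ we have $\Psi(q_\mu)=q_\mu$, so the range of $\Psi$ contains
$\D$. It also contains each $p_vt$, since
$$
\Big\|p_vt-\sum_{e\in F}\sqrt{\lambda_e}\,t_e\Big\|^2
=\Big\|\LL\Big(p_v-\sum_{e\in F}q_e\Big)\Big\|=\|p_vu-u_F\|^2\to0
$$
as the finite set $F$ increases to $r^{-1}(v)$. Thus the range contains $\D t$. So
$\Psi$ is onto and $\Phi$ is an isomorphism.

i). The $\alpha_e$ are homomorphisms with orthogonal ranges, and only finitely many
are non-zero on a given $q_\mu$. Hence the series defines an endomorphism, and $\LL$
is a transfer operator for it by \eqref{edge}. Since
$\alpha(\D)\subseteq\D_1\subseteq N_\LL^\bot$, Theorem \ref{main} and Corollary
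\ref{answer} give the equality of the crossed products. The map $\alpha\circ\LL$ is a
positive $\alpha(\D)$-bimodule map into $\alpha(\D)$. So it is a conditional
expectation onto $\alpha(\D)$ exactly when $\alpha\circ\LL\circ\alpha=\alpha$. Now use
$\alpha(\LL(\alpha(a)))=\sum_ec_{s(e)}\alpha_e(a)$.

ii). If $\LL$ is a transfer operator for $\beta$, then $\LL(q_e\beta(a))=\LL(q_e)a$,
that is, $\LL_e(\beta(a))=p_{s(e)}a$. As there are no infinite receivers,
$\LL_e(q_\mu)=0$ for all but finitely many $e$. So $e\mapsto\|\LL_e(b)\|$ vanishes at
infinity for every $b\in\D$. Taking $b=\beta(p_w)$ shows that $s^{-1}(w)$ is finite.
The converse follows from i).

For locally finite $E$, the same formula gives $\LL_e(\beta(a)-\alpha(a))=0$ for all
$e$, so $\beta(a)-\alpha(a)\in\D_1^\bot=N_\LL$. The map $\LL$ is faithful on
$\overline{\alpha(\D)\D}\subseteq\D_1$. If it is also faithful on
$\overline{\beta(\D)\D}$, then both $\alpha(a)$ and $\beta(a)$ lie in $N_\LL^\bot$,
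and hence they are equal.

iii). Here $\D_1=\D$, so $\LL$ is faithful and ii) applies.
\end{proof}

\begin{rem}
In \cite{kwa} the normalization in i) is written for all vertices. It has to be read
for $w\in s(E^1)$ only, as $c_w=0$ when $w$ emits no edges.
\end{rem}

\end{document}
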